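\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Almost split sequences]{Almost split sequences via endomorphisms of presentations in abelian categories}
\author{Claude}
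\date{Autonomous unpublished manuscript}

\begin{abstract}
Working with the endomorphism ring of a projective presentation, we give a short proof of the theorem of Lin and Liu on the existence of almost split sequences in an abelian category with a Nakayama functor. The sequence is a pullback, as in Gabriel's construction for finite dimensional algebras, and the endomorphism rings of its two end terms are quotients of one local ring. A single argument gives both halves of the theorem. It involves no transpose, stable category or Auslander-Reiten duality, and it shows that the hypotheses of enough projective objects and enough injective objects can be deleted. We also recover their two Auslander-Reiten dualities, one of them in greater generality, and their existence theorem for modules over a small category.
\end{abstract}

\maketitle

\section*{Introduction}

Almost split sequences were discovered by Auslander and Reiten for modules over artin algebras; see \cite{AR, ARS}. Existence theorems have since been obtained for modules over arbitrary rings; see \cite{Aus}, for exact categories; see \cite{LNP}, and for Grothendieck categories; see \cite{Kra, MT}. Most of their proofs first establish a duality between an extension group and a stable morphism group, and then pick out an extension in the socle of the former.

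This paper concerns a recent existence theorem of Lin and Liu. Let $\A$ be an abelian category, linear over a commutative ring $R$, and let $D$ denote the dual with respect to an injective cogenerator for $R$-modules. Consider a Hom-reflexive Krull-Schmidt subcategory $\cP$ of projective objects with a Nakayama functor $\nu:\cP\to\A$, so that $\A(X,\nu P)\cong D\A(P,X)$. The theorem has two halves; see \cite[(2.5.1)]{LL}. When $\A$ has enough projective objects, each strongly indecomposable nonprojective object $M$ presented over $\cP$ ends an almost split sequence, which starts with the translate $\tau M$. When $\A$ has enough injective objects, each strongly indecomposable noninjective object $N$ copresented over $\nu\cP$ starts one, which ends with $\tau^-N$. Their proof derives two Auslander-Reiten dualities from a six-term exact sequence, shows that $\nu$ carries the minimal presentation of $M$ to a minimal copresentation and that $\tau M$ is strongly indecomposable, and then verifies, separately for each half, the socle criterion in \cite[(2.3)]{LNP}. The later results of Martsinkovsky and Torrecillas, for Grothendieck categories over a field, also rest on a duality formula; see \cite{MT}.

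We shall prove both halves at once, assuming neither enough projective objects nor enough injective objects; see (\ref{main}). The idea is to start from a morphism $d:P_1\to P_0$ in $\cP$ rather than from one of the objects $M=\Coker d$ and $N=\Ker\nu d$. Both $\End(M)$ and $\End(N)$ are quotients of the ring $\End(d)$, and this ring is local under the hypothesis of either half; see (\ref{local}). Pulling back $\nu d$ along a suitable morphism $M\to\nu P_0$ gives a right almost split morphism $E\to M$ with kernel $N$; see (\ref{pullback}). It is an epimorphism because $P_0\to M$ factors through it, and the resulting sequence is almost split because its end terms have local endomorphism rings. In this way, minimality never has to be transported from one end of the sequence to the other, and no extension group has to be computed.

The closest earlier argument is that of Gabriel, to whom the pullback is due in the case of finite dimensional algebras; see \cite[Section 1]{Gab} and also \cite[(IV.6)]{ASS}. Related constructions pass through Auslander-Reiten triangles; see \cite{KL, Nka, Web}. In the classical setting, the indecomposability of $\tau M$ and the second half of the theorem come from the theory of the transpose, which is not available in $\A$. Viewing a presentation as an object of a morphism category is classical as well; see \cite[(IV.1)]{ARS}, and Lin and Liu also lift endomorphisms to presentations; see \cite[(2.4.5)]{LL}. Our contribution is to observe that the two surjections from $\End(d)$ replace this whole theory, and that the pullback then proves the theorem in any abelian category. The three known lemmas that we need are included with their proofs; see (\ref{criterion}), (\ref{minimal}) and (\ref{ff}), so that no result is borrowed from the literature.

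Section 3 is not needed for the existence theorem. There we obtain the two Auslander-Reiten dualities of \cite[(2.3.3)]{LL}, the second one without enough injective objects; see (\ref{duality}), and we deduce the existence theorem for functor categories in \cite[(3.6.3)]{LL}; see (\ref{functor}).

\section{Preliminaries}

This section sets up our conventions and records two classical lemmas.

\subsection{\sc Conventions}
We fix a commutative ring $R$ and an injective cogenerator $I_R$ for $R$-modules, for instance the minimal one, and we put $D=\Hom_R(-,I_R)$. An $R$-module $V$ is \emph{reflexive} if the evaluation map $V\to D^2V$ is bijective. Categories and functors are $R$-linear, and $\A$ always denotes an abelian category.

An object $X$ is \emph{strongly indecomposable} if the ring $\End(X)=\A(X,X)$ is local. Recall that a nonzero quotient of a local ring is local. A full additive subcategory of $\A$ is \emph{Hom-reflexive} if its morphism modules are reflexive, and \emph{Krull-Schmidt} if each of its objects is a finite direct sum of strongly indecomposable objects of the subcategory.

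\subsection{\sc Almost split sequences}
A morphism $p:E\to M$ is \emph{right minimal} if every $u\in\End(E)$ with $pu=p$ is invertible. It is \emph{right almost split} if the morphisms $X\to M$ factoring through $p$ are exactly the non-retractions. The left-handed notions are dual. A short exact sequence is \emph{almost split} if its monomorphism is left minimal and left almost split, and its epimorphism is right minimal and right almost split. The following test goes back to Auslander and Reiten; see \cite[(II.4)]{Aus} and \cite[(V.1)]{ARS}.

\begin{Lemma}\label{criterion}
An exact sequence $0\to N\xrightarrow{i}E\xrightarrow{p}M\to 0$ in $\A$ is almost split whenever $p$ is right almost split and $M$, $N$ are strongly indecomposable.
\end{Lemma}

\noindent{\it Proof.} The sequence does not split, since $1_M$ does not factor through $p$. If $pu=p$, then $u=1-is$ for some $s:E\to N$. As $i$ is not a section, $si$ is not invertible. Hence $1-si$ has an inverse $c$, and $1+ics$ is an inverse of $u$. So $p$ is right minimal, and dually, $i$ is left minimal.

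Let $g:N\to Y$ be a morphism not factoring through $i$. We must show that $g$ is a section. The lower row of the pushout diagram
$$\xymatrix@R=16pt{0\ar[r]&N\ar[r]^i\ar[d]_g&E\ar[r]^p\ar[d]^{g'}&M\ar[r]\ar@{=}[d]&0\\
0\ar[r]&Y\ar[r]^{i'}&E'\ar[r]^{p'}&M\ar[r]&0}$$
does not split. Thus $p'=pt$ for some $t:E'\to E$, and $ti'=ir$ for some $r:Y\to N$. Since $ptg'=p$, we may write $tg'=1-is$ as above. Then $irg=tg'i=i(1-si)$, and so $rg=1-si$ is invertible. This proves the lemma.

\subsection{\sc Minimal presentations}
From now on, $\cP$ is a full additive subcategory of $\A$, closed under isomorphisms and consisting of projective objects. We write $\A^+(\cP)$ for the class of objects $M$ having a \emph{presentation over $\cP$}, that is, an exact sequence
$$P_1\xrightarrow{\ d\ }P_0\xrightarrow{\ e\ }M\longrightarrow 0$$
with $P_0,P_1\in\cP$. The presentation is \emph{minimal} if $d$ and $e$ are right minimal. For a subcategory $\cI$ of injective objects, (\emph{minimal}) \emph{copresentations over $\cI$} and the class $\A^-(\cI)$ are defined dually. The next lemma and its dual serve only to define the translates; compare \cite[(1.4)]{KS} and \cite[(2.1.1)]{LL}.

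\begin{Lemma}\label{minimal}
If $\cP$ is Krull-Schmidt, then each $M\in\A^+(\cP)$ has a minimal presentation over $\cP$.
\end{Lemma}

\noindent{\it Proof.} Choose a presentation, together with decompositions of $P_0$ and $P_1$ into strongly indecomposable objects of $\cP$, having as few summands as possible in total. Let $f$ be $d$ or $e$, with domain $P=Q_1\oplus\cdots\oplus Q_n$. Given $w\in\End(P)$ with $fw=0$, we must show that $1-w$ is invertible.

Suppose that a component $Q_a\to Q_b$ of $w$ is invertible. Then $P=w(Q_a)\oplus P'$, where $P'=\bigoplus_{c\ne b}Q_c$, and $f=f'\pi$ for the projection $\pi:P\to P'$. Replacing $(d,e)$ by $(f',e)$ if $f=d$, and by $(\pi d,f')$ if $f=e$, we get a presentation with fewer summands. So no component of $w$ is invertible.

Since the rings $\End(Q_a)$ are local, the non-invertible morphisms between the $Q_a$ form an ideal. Hence the first diagonal entry of the matrix $1-w$ is invertible, and clearing its row and column leaves a smaller matrix of the same form. By induction, $1-w$ is invertible. This proves the lemma.

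\section{Almost split sequences in abelian categories}

In this section we prove the existence theorem. After recalling Nakayama functors, we treat in turn its two ingredients, the local ring and the pullback.

\subsection{\sc Nakayama functor}
We use the following notion of Liu and Niu; see \cite[(5.4)]{LN}.

\begin{Defn}
A \emph{Nakayama functor} is a functor $\nu:\cP\to\A$ together with $R$-linear isomorphisms $\A(X,\nu P)\cong D\A(P,X)$, natural in $P\in\cP$ and $X\in\A$.
\end{Defn}

We write $\langle h,-\rangle\in D\A(P,X)$ for the functional corresponding to $h:X\to\nu P$. Naturality says that
$$\langle hf,a\rangle=\langle h,fa\rangle\qquad\text{and}\qquad\langle(\nu g)h,b\rangle=\langle h,bg\rangle$$
whenever these expressions are defined. Each $\nu P$ is injective, because $D\A(P,-)$ is exact. Let $\cI_\nu$ be the full subcategory of objects isomorphic to some $\nu P$. Reflexivity enters our proof only through the following fact from \cite[(5.6)]{LN}.

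\begin{Lemma}\label{ff}
If $\cP$ is Hom-reflexive, then a Nakayama functor $\nu:\cP\to\A$ is fully faithful.
\end{Lemma}

\noindent{\it Proof.} For $g:P\to Q$ in $\cP$ and $b:Q\to\nu P$, we have $\langle\nu g,b\rangle=\langle 1_{\nu P},bg\rangle=\langle b,g\rangle$. Hence the composite
$$\A(P,Q)\xrightarrow{\ \nu\ }\A(\nu P,\nu Q)\cong D\A(Q,\nu P)\cong D^2\A(P,Q)$$
is the evaluation map, which is bijective. This proves the lemma.

\medskip

In particular, if $\cP$ is Hom-reflexive and Krull-Schmidt, then $\cI_\nu$ is Krull-Schmidt. So Lemma \ref{minimal} and its dual allow us to define the translates as in \cite[(2.4.3)]{LL}.

\begin{Defn}\label{translate}
Let $\nu:\cP\to\A$ be a Nakayama functor, with $\cP$ Hom-reflexive and Krull-Schmidt.
\begin{enumerate}[$(1)$]
\item For $M\in\A^+(\cP)$, choose a minimal presentation $P_1\xrightarrow{d}P_0\to M\to0$ over $\cP$, and put $\tau M=\Ker\nu d$.
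\item For $N\in\A^-(\cI_\nu)$, choose a minimal copresentation over $\cI_\nu$. By Lemma \ref{ff}, we may write it as $0\to N\to\nu P_1\xrightarrow{\nu d}\nu P_0$. Put $\tau^-N=\Coker d$.
\end{enumerate}
\end{Defn}

\subsection{\sc The endomorphism ring of a presentation}
For a morphism $d:X_1\to X_0$ in $\A$, consider the ring
$$\End(d)=\{(u_1,u_0)\in\End(X_1)\times\End(X_0)\mid u_0d=du_1\}.$$
Each of its elements induces an endomorphism of $\Coker d$ and one of $\Ker d$.

\begin{Lemma}\label{local}
Let $P_1\xrightarrow{d}P_0\xrightarrow{e}M\to0$ be a presentation over $\cP$.
\begin{enumerate}[$(1)$]
\item The ring homomorphism $\End(d)\to\End(M)$ is surjective.
\item If the presentation is minimal and $\End(M)$ is local, then $\End(d)$ is local.
\end{enumerate}
The dual statements hold for copresentations by injective objects.
\end{Lemma}

\noindent{\it Proof.} Statement (1) holds because $P_0$ and $P_1$ are projective. For (2), let $(u_1,u_0)$ induce $1_M$. Then $eu_0=e$, so $u_0$ is invertible. Since $eu_0^{-1}d=ed=0$, we have $u_0^{-1}d=dv$ for some $v\in\End(P_1)$. Now $du_1v=d=dvu_1$. Thus $u_1v$ and $vu_1$ are invertible, and so is $u_1$. Therefore, the kernel of the surjection $\End(d)\to\End(M)$ lies in the Jacobson radical, and $\End(d)$ is local. This proves the lemma.

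\subsection{\sc The pullback}
Let $\nu:\cP\to\A$ be a Nakayama functor, and consider a presentation $P_1\xrightarrow{d}P_0\xrightarrow{e}M\to0$ over $\cP$. For each $X\in\A$, the functor $D\A(-,X)$ turns it into an exact sequence
\begin{equation}\tag{$*$}
\A(X,\nu P_1)\xrightarrow{\ (\nu d)_*\ }\A(X,\nu P_0)\longrightarrow D\A(M,X)\longrightarrow0,
\end{equation}
whose second map sends $h$ to the functional $\varphi_h:a\mapsto\langle h,ae\rangle$. This is all that Gabriel's construction requires.

\begin{Prop}\label{pullback}
In this situation, if $\End(M)$ is local, then there is a right almost split morphism $p:E\to M$ with $\Ker p\cong\Ker\nu d$.
\end{Prop}

\noindent{\it Proof.} Let $J$ be the maximal ideal of $\End(M)$. As $e$ is an epimorphism, it does not lie in the submodule $Je$ of $\A(P_0,M)$. Since $I_R$ is a cogenerator, there exists $h:M\to\nu P_0$ with $\langle h,Je\rangle=0$ and $\langle h,e\rangle\ne0$. Form the pullback
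$$\xymatrix@R=16pt{E\ar[r]^p\ar[d]&M\ar[d]^h\\ \nu P_1\ar[r]^{\nu d}&\nu P_0.}$$
Then $\Ker p\cong\Ker\nu d$. A morphism $f:X\to M$ factors through $p$ if and only if $hf$ factors through $\nu d$. By $(*)$, this means that
$$\langle h,fae\rangle=0\quad\text{for all } a:M\to X.$$
If $f$ is not a retraction, then every $fa$ lies in $J$, and the condition holds. If $f$ is a retraction, then some $fa$ equals $1_M$, and it fails. This proves the proposition.

\subsection{\sc The existence theorem}
We can now prove \cite[(2.5.1)]{LL}, with no assumption on the supply of projective or injective objects in $\A$.

\begin{Theo}\label{main}
Let $\A$ be any abelian $R$-category, and let $\nu:\cP\to\A$ be a Nakayama functor with $\cP$ Hom-reflexive and Krull-Schmidt.
\begin{enumerate}[$(1)$]
\item If $M\in\A^+(\cP)$ is strongly indecomposable and not projective, then $\A$ has an almost split sequence $0\to\tau M\to E\to M\to0$.
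\item If $N\in\A^-(\cI_\nu)$ is strongly indecomposable and not injective, then $\A$ has an almost split sequence $0\to N\to E\to\tau^-N\to0$.
\end{enumerate}
\end{Theo}

\noindent{\it Proof.} In either case, take $d:P_1\to P_0$ as in Definition \ref{translate}, so that the required sequence is to start with $N=\Ker\nu d$ and end with $M=\Coker d$. By Lemma \ref{ff}, $\End(d)\cong\End(\nu d)$. By Lemma \ref{local} and its dual, this ring is local and has both $\End(M)$ and $\End(N)$ as quotients.

The object $M$ is not projective in case (2) either. Otherwise, $\Ima d$ would be a direct summand of $P_0$, hence projective, so that $d=dsd$ for some $s:P_0\to P_1$. Then $N$ would be the kernel of the idempotent $\nu(sd)$ of $\nu P_1$, and hence injective.

In particular $M\ne0$, and so $\End(M)$ is local. Proposition \ref{pullback} gives a right almost split morphism $p:E\to M$ with kernel $N$. The epimorphism $P_0\to M$ is not a retraction, so it factors through $p$. Thus $p$ is an epimorphism. As $p$ is not an isomorphism, $N\ne0$, and so $\End(N)$ is local. By Lemma \ref{criterion}, the sequence $0\to N\to E\to M\to0$ is almost split. This proves the theorem.

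\begin{Remark}
(1) The Krull-Schmidt hypothesis was used only to produce a minimal presentation of $M$ or a minimal copresentation of $N$. It can be omitted when one is given.

(2) The properties of the translates in \cite[(2.4.5)]{LL}, which are proved there ahead of the existence theorem, now follow from it. Indeed, in case (1) we have seen that $\tau M$ is strongly indecomposable, and it is not injective since the sequence does not split. So case (2) applies to $\tau M$. Two almost split sequences with the same starting term are isomorphic, whence $\tau^-\tau M\cong M$. Likewise, $\tau\tau^-N\cong N$.
\end{Remark}

\begin{Exam}
Let $\Lambda$ be the algebra over a field $k$ given by the quiver $x\xrightarrow{\beta}y\xrightarrow{\alpha}z$ with an additional loop $\gamma$ at $x$, subject to $\beta\gamma=0$. Let $\A$ be the category of finite dimensional left $\Lambda$-modules. A projective object mapping onto the simple module $S_x$ would map onto $k[\gamma]/(\gamma^n)$ for all $n$, and an injective object containing $S_x$ would contain all these modules. So $\A$ satisfies neither of the two hypotheses which we have removed. Nevertheless, $\Lambda e_v$ and $D(e_v\Lambda)$ are finite dimensional for $v=y,z$. Thus Theorem \ref{main} applies, with $\nu=D\Hom_\Lambda(-,\Lambda)$ defined on the finite direct sums of copies of $\Lambda e_y$ and $\Lambda e_z$. For $M=S_y$, it gives the sequence $0\to S_z\to\Lambda e_y\to S_y\to0$.
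\end{Exam}

\section{Applications to dualities and functor categories}

This section recovers the two other general theorems of \cite{LL}.

\subsection{\sc Auslander-Reiten duality}
A morphism $X\to Y$ is \emph{projectively trivial} if it factors through every epimorphism onto $Y$, and \emph{injectively trivial} if it factors through every monomorphism from $X$. The corresponding quotients of $\A(X,Y)$ are written $\underline{\A}(X,Y)$ and $\overline{\A}(X,Y)$. The next result is \cite[(2.3.3)]{LL}, where (2) is proved for $\A$ with enough injective objects. For Grothendieck categories, compare \cite{Kra}, and also \cite{MT}, where $\Ext^1(M,-)$ is likewise viewed inside the functor $C$ used below.

\begin{Theo}\label{duality}
Let $\nu:\cP\to\A$ be a Nakayama functor, let $P_1\xrightarrow{d}P_0\xrightarrow{e}M\to0$ be any presentation over $\cP$, and put $N=\Ker\nu d$. There are the following $R$-linear isomorphisms, natural in $X\in\A$.
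\begin{enumerate}[$(1)$]
\item $\Ext^1_\A(X,N)\cong D\underline{\A}(M,X)$, provided that $\A$ has enough projective objects.
\item $\overline{\A}(X,N)\cong D\Ext^1_\A(M,X)$.
\end{enumerate}
\end{Theo}

\noindent{\it Proof.} (1) Put $B=\Ima\nu d$. Since $\nu P_1$ is injective, $\Ext^1_\A(X,N)$ is the cokernel of $\A(X,\nu P_1)\to\A(X,B)$. So $(*)$ identifies it naturally with the module of those $\varphi_h\in D\A(M,X)$ for which $\Ima h\subseteq B$. Choose an epimorphism $q:Q\to X$ with $Q$ projective. Then $\Ima h\subseteq B$ if and only if $hq$ factors through $\nu d$. By $(*)$, this means that $\varphi_h(qa)=0$ for all $a:M\to Q$. The morphisms $qa$ are exactly the projectively trivial ones, and (1) follows.

(2) Let $C(X)$ be the cokernel of $d^*:\A(P_0,X)\to\A(P_1,X)$. Then $\A(X,N)$, being the kernel of $(\nu d)_*$, is naturally isomorphic to $DC(X)$. Since $P_0$ is projective, $\Ext^1_\A(M,X)$ is the submodule of $C(X)$ formed by the classes of the morphisms $a:P_1\to X$ vanishing on $\Ker d$. Restricting functionals gives a natural surjection
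$$\rho:\A(X,N)\longrightarrow D\Ext^1_\A(M,X).$$
Now $a$ vanishes on $\Ker d$ if and only if $ma$ factors through $d$ for some monomorphism $m:X\to Y$; for the necessity, push out $d$ along $a$. Thus $\Ext^1_\A(M,X)$ is the union of the modules $\Ker C(m)$ over all such $m$. Since $I_R$ is injective, a functional on $C(X)$ vanishes on $\Ker C(m)$ if and only if it lies in the image of $DC(m)$, that is, if and only if the corresponding morphism $X\to N$ factors through $m$. Hence $\Ker\rho$ consists of the injectively trivial morphisms. This proves the theorem.

\subsection{\sc Functor categories}
Let $\sC$ be a small $R$-category, and let $\Mod\sC$ be the category of covariant functors from $\sC$ to $R$-modules. For $x\in\sC$, put $P_x=\sC(x,-)$ and $I_x=D\sC(-,x)$. A module is \emph{finitely presented} if it has a presentation over the category $\proj\sC$ of finite direct sums of modules $P_x$, and \emph{finitely copresented} if it has a copresentation by finite direct sums of modules $I_x$. We end with \cite[(3.6.3)]{LL}.

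\begin{Theo}\label{functor}
Suppose that the morphism modules of $\sC$ are reflexive and that its endomorphism rings are local. Let $M\in\Mod\sC$ be strongly indecomposable.
\begin{enumerate}[$(1)$]
\item If $M$ is finitely presented and not projective, then $\Mod\sC$ has an almost split sequence $0\to\tau M\to E\to M\to0$ with $\tau M$ finitely copresented.
\item If $M$ is finitely copresented and not injective, then $\Mod\sC$ has an almost split sequence $0\to M\to E\to\tau^-M\to0$ with $\tau^-M$ finitely presented.
\end{enumerate}
\end{Theo}

\noindent{\it Proof.} Yoneda's lemma shows that $\proj\sC$ is Hom-reflexive and Krull-Schmidt. For $P\in\proj\sC$, define $\nu P$ by $(\nu P)(x)=D\Hom(P,P_x)$, so that $\nu P_y\cong I_y$. Consider the map
$$D\Hom(P,X)\longrightarrow\Hom(X,\nu P)$$
sending $\varphi$ to the morphism which takes $m\in X(x)=\Hom(P_x,X)$ to the functional $g\mapsto\varphi(mg)$. It is natural in $P$ and $X$, and it is bijective for $X=P_x$ by Yoneda's lemma. As functors of $X$, both sides turn coproducts into products and cokernels into kernels. Since every module is the cokernel of a morphism between coproducts of modules $P_x$, the map is bijective for all $X$. So $\nu$ is a Nakayama functor, and Theorem \ref{main} applies. This proves the theorem.

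\begin{thebibliography}{99}

\bibitem{ASS} {\sc I. Assem, D. Simson and A. Skowro\'nski}, ``Elements of the Representation Theory of Associative Algebras 1,'' London Math. Soc. Student Texts 65 (Cambridge University Press, Cambridge, 2006).

\bibitem{Aus} {\sc M. Auslander}, ``Functors and morphisms determined by objects,'' Lect. Notes in Pure Appl. Math. 37 (Marcel Dekker, New York, 1978) 1--244.

\bibitem{AR} {\sc M. Auslander and I. Reiten}, ``Representation theory of artin algebras III,'' Comm. Algebra 3 (1975) 239--294.

\bibitem{ARS} {\sc M. Auslander, I. Reiten and S. O. Smal\o}, ``Representation Theory of Artin Algebras,'' Cambridge Stud. Adv. Math. 36 (Cambridge University Press, Cambridge, 1997).

\bibitem{Gab} {\sc P. Gabriel}, ``Auslander-Reiten sequences and representation-finite algebras,'' Lecture Notes in Math. 831 (Springer-Verlag, Berlin, 1980) 1--71.

\bibitem{Kra} {\sc H. Krause}, ``Auslander-Reiten duality for Grothendieck abelian categories,'' Trans. Amer. Math. Soc. 371 (2019) 2455--2472.

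\bibitem{KL} {\sc H. Krause and J. Le}, ``The Auslander-Reiten formula for complexes of modules,'' Adv. Math. 207 (2006) 133--148.

\bibitem{KS} {\sc H. Krause and M. Saor\'in}, ``On minimal approximations of modules,'' Contemp. Math. 229 (Amer. Math. Soc., Providence, RI, 1998) 227--236.

\bibitem{LL} {\sc Z. Lin and S. Liu}, ``Auslander-Reiten theory via Nakayama duality in abelian categories,'' arXiv:2512.19296 (2025).

\bibitem{LNP} {\sc S. Liu, P. Ng and C. Paquette}, ``Almost split sequences and approximations,'' Algebr. Represent. Theory 16 (2013) 1809--1827.

\bibitem{LN} {\sc S. Liu and H. Niu}, ``Almost split sequences in tri-exact categories,'' J. Pure Appl. Algebra 226 (2022) 1--31.

\bibitem{MT} {\sc A. Martsinkovsky and B. Torrecillas Jover}, ``Stabilization of adjoint functors and Auslander-Reiten theory in Grothendieck categories, with applications to comodules,'' arXiv:2612.09969 (version of December 8, 2026).

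\bibitem{Nka} {\sc D. Nkansah}, ``Nakayama functors on proper abelian subcategories,'' arXiv:2312.07323 (2023).

\bibitem{Web} {\sc P. Webb}, ``Consequences of the existence of Auslander-Reiten triangles with applications to perfect complexes for self-injective algebras,'' arXiv:1301.4701 (2013).

\end{thebibliography}

\end{document}
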